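\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Three-parameter deformation of spinning strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We solve the dynamics of rigid strings in the double Yang-Baxter deformation of
$\mathrm{AdS}_3\times\mathrm{S}^3$ with a Wess-Zumino term. The potential of the
deformed Neumann-Rosochatius system is a sum of four poles whose residues are
perfect squares. This yields the embedding, the winding numbers and the conserved
charges in closed form, and determines which root configurations of the underlying
quartic polynomial occur. We construct dyonic giant magnons of general momentum and
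derive their classical dispersion relation, exactly in the three deformation
parameters. We also obtain its leading finite-size correction, including the phase
and a bound on the remainder.
\end{abstract}

\section{Introduction}

Rigid strings in $\mathrm{AdS}_5\times\mathrm{S}^5$ are trajectories of the
Neumann-Rosochatius system~\cite{NR,NR2}. If the profile is allowed to travel along
the world-sheet~\cite{KRT}, the same system describes the giant magnon~\cite{HM} and
its dyonic extension~\cite{CDO}. The reduction is useful because it relates the
energy to the other charges. In particular, it gives the magnon dispersion relation
and its exponential finite-size corrections~\cite{AFZ,HS,AB1}, which test the
world-sheet S-matrix.

Much of this analysis has been extended to the one-parameter deformations of
$\mathrm{AdS}_3\times\mathrm{S}^3$. With mixed flux, the dyonic dispersion relation
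was derived in~\cite{HST}, and finite-size solutions were studied
in~\cite{AB2,HN1}. For the $\eta$-deformation, the mechanical system was constructed
in~\cite{AM,AHM,HN2} and the one-spin dispersion relation in~\cite{ALT}. Its
finite-size correction was found in~\cite{AB3,Ahn}, and the dyonic case was posed as
a problem in~\cite{AB3}. The $\eta$-deformation belongs to the double Yang-Baxter
family~\cite{Fateev,Klimcik,Hoare}, for which a dispersion relation has been proposed
on the basis of a quantum-deformed symmetry algebra~\cite{Hoare,STZ}. All these models
are limits of a three-parameter deformation~\cite{Lukyanov,DHKM,Three}. For the
latter, the results known to us are perturbative: the tree-level
S-matrix~\cite{BMSS} and the Landau-Lifshitz limit~\cite{NW}. As pointed out
in~\cite{BMSS}, it is not clear how to extend the algebraic argument to this case.

The work closest to ours is that of Hern\'andez and Ruiz~\cite{HR}. They reduced the
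two-parameter deformation of the sphere to a quartic equation for an ellipsoidal
coordinate, and solved it formally for each conceivable arrangement of the roots. They
did not determine which arrangements occur, nor compute the angles, the angular momenta
or the dispersion relation, and they left the anti-de Sitter factor open. Giant magnons
in the two-parameter background were considered in~\cite{WK}, where the dispersion
relation was treated perturbatively.

In this article we solve these problems for the three-parameter model. In
section~\ref{Two} we will reduce it to a mechanical system and decompose the potential
into four squares. In section~\ref{Three} we will integrate the system, evaluate its
charges and classify the roots. In section~\ref{Four} we will derive our main results,
the dispersion relation (\ref{Dispersion}) of dyonic giant magnons and its finite-size
correction (\ref{Finite}). To our knowledge, the first is new whenever the Yang-Baxter
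and Wess-Zumino deformations are both present, and the second is new already in the
background of~\cite{HR}. Section~\ref{Five} contains a summary and some open questions.

\section{Three-parameter Neumann-Rosochatius system}
\label{Two}

In this section we will obtain the mechanical system for strings that rotate in the
deformed sphere and sit at the center of the deformed anti-de Sitter space. The
background depends on the Yang-Baxter parameters $\chi_\pm$, called $\kappa_\pm$
in~\cite{HR}, and on a third parameter $q$. We abbreviate
\begin{equation}
\begin{gathered}
A=1+\chi_-^2\ ,\quad C=1+\chi_+^2\ ,\quad \delta=C-A\ ,\quad S=A+C+q^2\ ,\quad
a=(S^2-4AC)^{-1/2}\ ,\\
b=2aq\ ,\quad \lambda=aqS\ ,\quad \alpha=a(q^2+\delta)\chi_+\ ,\quad
\beta=a(q^2-\delta)\chi_-\ .
\end{gathered}
\end{equation}
These constants obey
\begin{equation}
\label{Identities}
\begin{gathered}
1-b^2=a^2\big[q^2+(\chi_++\chi_-)^2\big]\big[q^2+(\chi_+-\chi_-)^2\big]\ ,\\
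\alpha^2-\beta^2=\delta(1-b^2)\ ,\qquad \lambda^2=q^2+b^2AC\ .
\end{gathered}
\end{equation}
With $F=A+\delta r^2+q^2r^2(1-r^2)$, the metric and the two-form
are~\cite{Three,BMSS}\footnote{These are equations (2.2) and (2.3) of~\cite{BMSS}. The
last term in the bracket of $B$ carries $\chi_+^2$, in agreement with their equation
(3.18). The constant ambiguity in $B$ is fixed by regularity at $r=0$.}
\begin{equation}
\begin{split}
\dd s^2&=\frac1F\Big[\frac{\dd r^2}{1-r^2}+(1-r^2)\dd\phi_1^2+r^2\dd\phi_2^2
+\big(\chi_-(1-r^2)\dd\phi_1+\chi_+r^2\dd\phi_2-qr\,\dd r\big)^2\Big]\ ,\\
B&=\frac{aq\,r^2}{F}\big[2+(1-r^2)(q^2+\chi_-^2)+(1+r^2)\chi_+^2\big]
\dd\phi_1\wedge\dd\phi_2\ .
\end{split}
\end{equation}
The geometry of~\cite{HR} corresponds to $q=0$.

The mixed components of the metric are removed by
$\dd\phi_1=\dd\varphi_1+\chi_-\xi$ and $\dd\phi_2=\dd\varphi_2+\chi_+\xi$, with
$\xi=qr\,\dd r/(A+\delta r^2)$. This adds exact terms to $B$. They change the Noether
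one-forms by differentials of functions of $r$, which do not contribute to any charge
below, so we drop them. In terms of $y=r^2/(1-r^2)$ we are left with
\begin{equation}
\label{Background}
\dd s^2=\frac{\dd y^2}{4D}+g_{ij}\dd\varphi_i\dd\varphi_j\ ,\quad
B=\cB\,\dd\varphi_1\wedge\dd\varphi_2\ ,\quad g=\frac Nf\ ,\quad
\cB=\frac{aq\,yf_y}{f}\ ,
\end{equation}
where the subscript $y$ denotes a derivative and
\begin{equation}
\begin{gathered}
N=\begin{pmatrix}A+y&\chi_+\chi_-y\\ \chi_+\chi_-y&y(1+Cy)\end{pmatrix},\qquad
f=A+Sy+Cy^2\ ,\\
D=\det N=y(1+y)(A+Cy)=y(f-q^2y)\ .
\end{gathered}
\end{equation}
We take $q$ real, and $\chi_\pm$ either both real or both purely imaginary with
$|\chi_\pm|<1$. In both domains (\ref{Background}) is real with a positive metric, and
we use it as the definition of the model. We assume $\delta\neq0$ and $b^2\neq1$. For
real parameters, $\delta\ne0$ already implies $b^2<1$.

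In the conformal gauge the action is $T\int\dd\tau\,\dd\sigma\,\mathcal L$, where $T$
is the tension and
\begin{equation}
\mathcal L=\frac12\Big[t'^2-\dot t^2+\frac{\dot y^2-y'^2}{4D}
+g_{ij}(\dot\varphi_i\dot\varphi_j-\varphi_i'\varphi_j')\Big]
+\cB\,(\dot\varphi_1\varphi_2'-\dot\varphi_2\varphi_1')\ .
\end{equation}
We impose the ansatz of~\cite{KRT}, written in the rest frame of the profile,
\begin{equation}
\label{Ansatz}
t=\kappa\tau+\nu\sigma\ ,\quad y=y(\sigma)\ ,\quad
\varphi_i=\omega_i\tau+\gamma_i(\sigma)\ ,\qquad \kappa>|\nu|\ .
\end{equation}
The ansatz of~\cite{HR} is the case $\nu=0$.

\subsection{Integrals of motion}

Let us write $z^\perp=(z_2,-z_1)$ for any two-component vector $z$. The equations for
the angles state that $v=g\gamma'+\cB\,\omega^\perp$ is constant. The remaining
equation is that of a particle with conserved Hamiltonian $H$, where
\begin{equation}
\label{Hamiltonian}
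2H=\frac{y'^2}{4D}+V\ ,\qquad
V=\omega^Tg\,\omega+(v-\cB\omega^\perp)^Tg^{-1}(v-\cB\omega^\perp)\ .
\end{equation}
The three commuting integrals $v_1$, $v_2$ and $H$ make the reduction integrable. The
Virasoro constraints are $2H=\kappa^2+\nu^2$ and $\omega\cdot v=\kappa\nu$, that is,
\begin{equation}
\label{Virasoro}
(\kappa\pm\nu)^2=2H\pm2\,\omega\cdot v\ .
\end{equation}
The right-hand sides are the squared norms of the light-cone derivatives of the map
into the sphere, so they are positive if $y$ is not constant. Hence (\ref{Virasoro})
determines $\kappa$ and $\nu$ and does not restrict the trajectory.

We now simplify the potential. With $w=v^\perp$ we have
\begin{equation}
\label{Square}
DV=\frac Df\,\omega^TN\omega+f\,(w+\cB\omega)^TN(w+\cB\omega)\ .
\end{equation}
The definition of $a$ gives $a^2f_y^2=1+4a^2Cf$, and therefore
$D+a^2q^2y^2f_y^2=(y+b^2Cy^2)f$. The poles at the zeros of $f$ thus cancel, and
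\begin{equation}
\label{Polynomial}
DV=f\,w^TNw+b\,yf_y\,w^TN\omega+(y+b^2Cy^2)\,\omega^TN\omega
\end{equation}
is a polynomial of degree at most four. It follows that $V$ has at most simple poles,
located at $y=\infty$, $-1$, $-A/C$ and $0$.

The coefficient of $y^4$ in (\ref{Polynomial}) is $C^2(v_1-b\omega_2)^2$, and the value
at $y=0$ is $A^2v_2^2$. At the other two poles $N$ has rank one. For $q\neq0$,
\begin{equation}
\begin{aligned}
y&=-1: & f&=-q^2\ , & \cB&=\frac{a(q^2-\delta)}q\ , & z^TNz&=(\chi_-z_1-\chi_+z_2)^2\ ,\\
y&=-\frac AC: & f&=-\frac AC\,q^2\ , & \cB&=\frac{a(q^2+\delta)}q\ , &
z^TNz&=\frac AC(\chi_+z_1-\chi_-z_2)^2\ .
\end{aligned}
\end{equation}
By (\ref{Square}), the values of $DV$ at these points are $-\mu_1^2$ and
$-(A/C)^2\mu_2^2$, where
\begin{equation}
\label{Couplings}
\begin{aligned}
\mu_0&=v_1-b\,\omega_2\ , &\qquad
\mu_1&=q(\chi_+\mu_0+\chi_-\mu_3)+\beta\omega_1+\alpha\omega_2\ ,\\
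\mu_3&=v_2\ , &
\mu_2&=q(\chi_-\mu_0+\chi_+\mu_3)+\alpha\omega_1+\beta\omega_2\ .
\end{aligned}
\end{equation}
The same holds for $q=0$ by continuity. The partial fraction decomposition of the
potential is then
\begin{equation}
\label{Potential}
V=V_*+\mu_0^2R_0+\frac{\mu_1^2R_1-\mu_2^2R_2}{\delta}+\mu_3^2R_3\ ,
\end{equation}
with
\begin{equation}
R_0=Cy\ ,\quad R_1=\frac y{1+y}\ ,\quad R_2=\frac{Cy}{A+Cy}\ ,\quad R_3=\frac Ay\ .
\end{equation}
Here $V_*$ is the constant term of the Laurent series at $y=0$, which we read from
(\ref{Polynomial}),
\begin{equation}
\label{Constant}
V_*=\omega_1^2+v_1^2+2v_2(\lambda\omega_1-\chi_+\chi_-v_1)+(1+q^2)v_2^2\ .
\end{equation}
Setting $h=2H-V_*$, we arrive at
\begin{equation}
\label{Quartic}
\begin{gathered}
y'^2=4P(y)\ ,\qquad P=(1+y)(A+Cy)(hy-A\mu_3^2)+y^2Q(y)\ ,\\
Q=-C\mu_0^2(1+y)(A+Cy)+\frac{C\mu_2^2(1+y)-\mu_1^2(A+Cy)}{\delta}\ .
\end{gathered}
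\end{equation}

The functions $R_j$ do not involve $q$. The Wess-Zumino term therefore acts on the
radial problem only through a shift of the energy and the linear map (\ref{Couplings}),
which is invertible because $\alpha^2\neq\beta^2$. In the arc-length coordinate
$\int\dd y/(2\sqrt D)$, each $R_j$ is an affine function of a Weierstrass function
centered at one of the four half-periods, so the system is the $BC_1$ Inozemtsev
model~\cite{Inozemtsev}. For $q=0$ this is the classical counterpart of the Heun
equation that arises in the minisuperspace approximation to Fateev's
model~\cite{Fateev,BKL}.

\subsection{Conserved charges}

From (\ref{Hamiltonian}), the derivatives of the angles and the momentum densities
$\pi_i=\partial\mathcal L/\partial\dot\varphi_i$ are
\begin{equation}
\label{Derivatives}
\gamma_i'=\frac12\frac{\partial V}{\partial v_i}\ ,\qquad
\pi_i=\frac12\frac{\partial V}{\partial\omega_i}\ .
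\end{equation}
By (\ref{Potential}), only the four quadratures $\psi_j=\mu_j\int_0^\sigma R_j\,\dd\sigma$
are needed. Up to additive constants,
\begin{equation}
\label{Angles}
\begin{split}
\gamma_1&=(v_1-\chi_+\chi_-v_2)\sigma+\psi_0+\frac q\delta(\chi_+\psi_1-\chi_-\psi_2)\ ,\\
\gamma_2&=\big(\lambda\omega_1-\chi_+\chi_-v_1+(1+q^2)v_2\big)\sigma+\psi_3
+\frac q\delta(\chi_-\psi_1-\chi_+\psi_2)\ .
\end{split}
\end{equation}

Suppose that $y$ has period $L$, and let $\theta_j=\psi_j(L)$. One period of the string
at fixed $t$ spans $\Delta\sigma=L$ and $\Delta\tau=-\nu L/\kappa$. Its energy $T\cE$ and
angular momenta $T\cJ_i$ are the integrals of the closed forms
$T(\kappa\,\dd\sigma+\nu\,\dd\tau)$ and $T(\pi_i\dd\sigma+v_i\dd\tau)$. We define
$\ve=\cE-\cJ_1$ and $p=\Delta\varphi_1$. Using (\ref{Derivatives}) and $\Delta t=0$, we
find
\begin{equation}
\label{Charges}
\begin{split}
\cE&=(\kappa^2-\nu^2)L/\kappa\ ,\\
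\ve&=(\nu-v_1)\Delta\tau+(\kappa-\omega_1-\lambda v_2)L+\hat\ve(\theta)\ ,\\
p&=(\omega_1-\kappa)\Delta\tau+(v_1-\nu-\chi_+\chi_-v_2)L+\hat p(\theta)\ ,\\
\cJ_2&=v_2\Delta\tau+\hat\cJ(\theta)\ ,\\
\Delta\varphi_2&=\omega_2\Delta\tau+\gamma_2(L)\ ,
\end{split}
\end{equation}
in terms of the linear forms
\begin{equation}
\label{Forms}
\hat\ve=\frac{\alpha\theta_2-\beta\theta_1}{\delta}\ ,\quad
\hat p=\theta_0+\frac q\delta(\chi_+\theta_1-\chi_-\theta_2)\ ,\quad
\hat\cJ=\frac{\alpha\theta_1-\beta\theta_2}{\delta}-b\,\hat p\ .
\end{equation}
A closed string consists of $n$ periods, with $np$ and $n\Delta\varphi_2$ equal to $2\pi$
times the winding numbers. We record for later use that, if $v_2=0$,
\begin{equation}
\label{Pairing}
\omega_1\hat\ve-v_1\hat p-\omega_2\hat\cJ=-\langle\mu,\theta\rangle\ ,\qquad
\langle\mu,\theta\rangle\equiv\mu_0\theta_0+\frac{\mu_1\theta_1-\mu_2\theta_2}{\delta}\ ,
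\end{equation}
identically in $\theta_0$, $\theta_1$ and $\theta_2$.

\section{Elliptic string solutions}
\label{Three}

In this section we will perform the quadratures and determine which polynomials $P$
occur. Let $y$ be a non-constant periodic solution with a turning point $y_*$ at
$\sigma=0$, and let $P$ have degree three or four and simple roots.\footnote{Multiple
roots away from the trajectory give the trigonometric limits of the formulae below. If
$\mu_3=0$ the string may cross $y=0$, where $\varphi_2$ jumps by $\pi$ as any polar angle
does. The same applies to $\mu_0$, $y=\infty$ and $\varphi_1$.} The inversion formula
of~\cite[\S20.6]{WW} gives
\begin{equation}
\label{Elliptic}
y=y_*+\frac{P_y(y_*)}{\wp(\sigma)-P_{yy}(y_*)/6}\ ,
\end{equation}
where $\wp$ has the invariants of the quartic $4P$. Its periods are $L$ and some $L'$ with
$\operatorname{Im}L'>0$.

Each $R_j$ is then an even elliptic function of order two. Its residues follow from
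\begin{equation}
\label{Values}
P=-C^2\mu_0^2y^4+O(y^3)\ ,\quad P(-1)=\mu_1^2\ ,\quad
P\Big(\!-\frac AC\Big)=\frac{A^2}{C^2}\mu_2^2\ ,\quad P(0)=-A^2\mu_3^2\ .
\end{equation}
Indeed, these relations give $(1/R_j)'^2=4n_j^2\mu_j^2$ at the poles of $R_j$, where
$n_0=n_3=i$ and $n_1=n_2=1$. If $\mu_j\ne0$, the poles are simple and lie off the real
axis. We denote by $\sigma_j$ a pole at which $2n_j\mu_jR_j$ has residue $-1$, chosen with
$0<\operatorname{Im}\sigma_j<\operatorname{Im}L'$. Comparing the poles and the value at
$\sigma=0$, we obtain
\begin{equation}
2n_j\mu_j\big[R_j-R_j(y_*)\big]=\zeta(\sigma+\sigma_j)-\zeta(\sigma-\sigma_j)-2\zeta(\sigma_j)\ ,
\end{equation}
where $\zeta$ is the Weierstrass zeta function. In terms of the sigma function
$\sigma_W$, it follows that
\begin{equation}
\label{Periods}
\begin{split}
n_j\psi_j&=\big[n_j\mu_jR_j(y_*)-\zeta(\sigma_j)\big]\sigma
+\frac12\log\frac{\sigma_W(\sigma_j+\sigma)}{\sigma_W(\sigma_j-\sigma)}\ ,\\
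n_j\theta_j&=\big[n_j\mu_jR_j(y_*)-\zeta(\sigma_j)\big]L+2\zeta(L/2)\,\sigma_j-i\pi\ .
\end{split}
\end{equation}
The quasi-periodicity of $\sigma_W$ gives the second line up to a multiple of $i\pi$. This
multiple is constant in the strip, and it is fixed by letting $\sigma_j\to i0^+$, where
the integral of $\zeta(\sigma+\sigma_j)-\zeta(\sigma-\sigma_j)$ over a period tends to
$-2\pi i$.

There is no need to solve the quartic. The relations (\ref{Values}), together with
$P_y(0)=Ah-A(A+C)\mu_3^2$, define a linear bijection between $(h,\mu_0^2,\dots,\mu_3^2)$
and the polynomials of degree at most four. We may thus prescribe the roots and the scale
of $P$, subject only to the signs in (\ref{Values}). We then read off $h$ and $\mu_j$,
invert (\ref{Couplings}), and take $\kappa$ and $\nu$ from (\ref{Virasoro}). Equations
(\ref{Angles}), (\ref{Charges}), (\ref{Elliptic}) and (\ref{Periods}) give the embedding
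and all the charges of (\ref{Charges}) as explicit functions of these data.

\subsection{Real parameters}

For real $\chi_\pm$ the couplings $\mu_j$ range over $\mathbb R^4$. Let us first assume
that none vanishes, and denote by $e_-<e_+$ the numbers $-1$ and $-A/C$. By
(\ref{Values}), $P$ is negative at $\pm\infty$ and at $0$, and positive at $e_\pm$. A
non-constant solution requires $P>0$ somewhere on $y>0$. This forces four sign changes,
so the roots are real and simple, with
\begin{equation}
\label{Hierarchy}
y_1<e_-<e_+<y_2<0<y_3<y_4\ .
\end{equation}
Conversely, any quartic with such roots and a negative leading coefficient has the signs
required by (\ref{Values}). Hence (\ref{Hierarchy}) is necessary and sufficient, and the
string oscillates between $y_3$ and $y_4$.

For arbitrary real couplings we use the variable $x=r^2$, in which (\ref{Potential})
gives
\begin{equation}
\frac{\dd^2V}{\dd x^2}=\frac{2C\mu_0^2}{(1-x)^3}+\frac{2AC\mu_2^2}{(A+\delta x)^3}
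+\frac{2A\mu_3^2}{x^3}\ .
\end{equation}
The potential is therefore either strictly convex or linear. Unless it is constant, it
has at most one critical point in $0<x<1$. This point is a non-degenerate minimum, and it
is the only constant-radii solution in that interval. In particular, a solution of
infinite period can only approach one of the circles $r=0$ and $r=1$.

\subsection{Purely imaginary parameters}

For imaginary $\chi_\pm$ the couplings $\mu_0$ and $\mu_3$ are arbitrary real numbers,
while $\mu_1$ and $\mu_2$ are arbitrary imaginary numbers. A real polynomial of degree at
most four thus occurs if and only if its $y^4$ coefficient and its values at $0$ and
$e_\pm$ are non-positive. This holds for $-(y-y_3)(y-y_4)$, with $0<y_3<y_4$, times any
positive quadratic polynomial. It also holds for any quartic with a negative leading
coefficient and four positive roots, including the case of a double intermediate root. The
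solutions with complex-conjugate roots and the twofold giant magnons found formally
in~\cite{HR} are therefore realized within the ansatz (\ref{Ansatz}), and they persist
for $q\ne0$.

\subsection{Rotation in the anti-de Sitter factor}

The Lagrangian of the deformed anti-de Sitter space is minus that of the sphere, after the
replacements $r^2\to-\rho^2$ and $(\phi_1,\phi_2)\to(t,\psi)$~\cite{BMSS}. Its regular
region is $y_s<y\le0$, where $y_s$ is the larger zero of $f$. Since $f(0)>0$ and
$f(e_+)=q^2e_+\le0$, we have $y_s\ge e_+$. The derivation of (\ref{Potential}) was
algebraic, so (\ref{Quartic}), (\ref{Derivatives}), (\ref{Angles}), (\ref{Elliptic}) and
(\ref{Periods}) also hold in this factor, with new constants $\tilde\omega$, $\tilde v$
and $\tilde H$ and an overall sign in the momenta. The two factors are coupled only by the
closure conditions and by the Virasoro constraints, which now read $H=\tilde H$ and
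$\omega\cdot v=\tilde\omega\cdot\tilde v$.

For real parameters and non-zero couplings, $P$ is positive at $e_+$ and negative just
below the lower turning point of an oscillation. Counting sign changes as before, a
periodic radial motion within the regular region exists precisely when
\begin{equation}
y_1<e_-<e_+<y_2<y_3<y_4<0\ ,\qquad y_3>y_s\ .
\end{equation}

\section{Dyonic giant magnons}
\label{Four}

In this section we return to strings at the center of the anti-de Sitter space, and we
eliminate the integration constants in favor of the charges. The deformation parameters
are real unless otherwise stated.

\subsection{Dispersion relation}

A giant magnon approaches a null geodesic $y=0$, $\dd\varphi_1=\dd t$ as
$\sigma\to\pm\infty$. This requires $\mu_3=h=0$, $\omega_1=\kappa$ and $v_1=\nu$, which
solves (\ref{Virasoro}). Then $P=y^2Q$, and $y$ decays as $e^{-2k|\sigma|}$ with
$k^2=Q(0)$. Since $V=\kappa^2+\nu^2-k^2y/A+O(y^2)$, we can compute $k^2$ either from
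(\ref{Quartic}) or by expanding (\ref{Polynomial}) and using (\ref{Identities}). The two
results are
\begin{equation}
\label{Decay}
k^2=\frac{C\mu_2^2-A\mu_1^2}{\delta}-AC\mu_0^2
=AC(1-b^2)(\kappa^2-\nu^2)-(\omega_2+\chi_+\chi_-\kappa-\lambda\nu)^2\ .
\end{equation}
We take $k>0$ and $\mu_0\neq0$. Magnons of finite charges with $\mu_0=0$ are limits of
these.

The variable $u=1/y$ satisfies
\begin{equation}
\label{Quadratic}
u'^2=4u^2Q(1/u)\equiv4k^2\big[(u-u_0)^2-u_1^2\big]\ .
\end{equation}
Evaluating this quadratic polynomial at $u=0$, $-1$ and $-C/A$ gives
\begin{equation}
\label{ThreeValues}
u_0^2-u_1^2=-\frac{C^2\mu_0^2}{k^2}\ ,\quad (u_0+1)^2-u_1^2=\frac{\mu_1^2}{k^2}\ ,\quad
\Big(u_0+\frac CA\Big)^2-u_1^2=\frac{C^2\mu_2^2}{A^2k^2}\ .
\end{equation}
In particular we may take $u_1>|u_0|$, and the profile of the magnon is
\begin{equation}
\label{Profile}
y=\frac1{u_0+u_1\cosh2k\sigma}\ .
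\end{equation}

The quantities $\theta_0$, $\theta_1$ and $\theta_2$ are now integrals over the whole
line, with $R_0=C/u$, $R_1=1/(u+1)$ and $R_2=C/(Au+C)$. All three are instances of
\begin{equation}
\label{Elementary}
\int_{-\infty}^\infty\frac{\dd s}{\cosh s+\cosh z}=\frac{2z}{\sinh z}\ ,\qquad
z\in\mathbb R\cup i(-\pi,\pi)\ .
\end{equation}
By (\ref{ThreeValues}), the prefactor $\mu_j$ cancels the denominator on the right-hand
side in each case. We find $0<|\theta_0|<\pi$ and
\begin{equation}
\label{Thetas}
\begin{aligned}
\cos\theta_0&=\frac{u_0}{u_1}\ , &\quad \cosh\theta_1&=\frac{u_0+1}{u_1}\ , &\quad
\cosh\theta_2&=\frac{u_0+C/A}{u_1}\ ,\\
\sin\theta_0&=\frac{C\mu_0}{ku_1}\ , & \sinh\theta_1&=\frac{\mu_1}{ku_1}\ , &
\sinh\theta_2&=\frac{C\mu_2}{Aku_1}\ .
\end{aligned}
\end{equation}
The first line expresses three quantities through two parameters. Eliminating them gives
\begin{equation}
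\label{G}
G\equiv\frac{A\cosh\theta_2-C\cosh\theta_1}{\delta}+\cos\theta_0=0\ .
\end{equation}

For the magnon, the coefficients of $L$ and $\Delta\tau$ in $\ve$, $p$ and $\cJ_2$ vanish,
so these charges equal the linear forms (\ref{Forms}). We invert the latter by means of
(\ref{Identities}), $\chi_+\alpha-\chi_-\beta=a\delta(S-2)$ and
$\chi_+\beta-\chi_-\alpha=-2a\delta\chi_+\chi_-$. Equation (\ref{G}) then becomes the
dispersion relation
\begin{equation}
\label{Dispersion}
\boxed{\ (1+\chi_-^2)\sinh^2\frac{\theta_2}2-(1+\chi_+^2)\sinh^2\frac{\theta_1}2
=(\chi_+^2-\chi_-^2)\sin^2\frac{\theta_0}2\ }
\end{equation}
where, with $\ve=(E-J_1)/T$ and $M=J_2/T+bp$,
\begin{equation}
\label{Arguments}
\theta_1=\frac{\alpha M+\beta\ve}{1-b^2}\ ,\quad
\theta_2=\frac{\alpha\ve+\beta M}{1-b^2}\ ,\quad
\theta_0=p-\frac{b\big[(S-2)M-2\chi_+\chi_-\ve\big]}{2(1-b^2)}\ .
\end{equation}
When the three parameters are non-zero, the energy also enters the argument of the sine.
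The derivation applies without change to imaginary $\chi_\pm$, for which $\theta_1$ and
$\theta_2$ are imaginary. In the setting of~\cite{HR} we have $q=\nu=0$, hence $\mu_0=0$,
and $p$ is restricted to multiples of $\pi$.

Conversely, take a real solution of (\ref{G}) with $0<|\theta_0|<\pi$ and any $k>0$, and
define $u_0$, $u_1$ and $\mu_j$ by (\ref{Thetas}). Then (\ref{ThreeValues}) holds, so the
two quadratic polynomials in (\ref{Quadratic}) agree at three points and coincide. By
(\ref{Decay}) we have $|\kappa|>|\nu|$, and the solution is realized by a magnon whenever
$\kappa>0$. Moreover, (\ref{Thetas}) and (\ref{Pairing}) give, on $G=0$,
\begin{equation}
\label{Gradient}
\dd G=-\frac C{ku_1}\langle\mu,\dd\theta\rangle
=\frac C{ku_1}\big(\kappa\,\dd\ve-\nu\,\dd p-\omega_2\,\dd\cJ_2\big)\ .
\end{equation}
Hence (\ref{Dispersion}) defines a smooth function $\ve_\infty(p,\cJ_2)$ near each magnon,
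with
\begin{equation}
\label{Velocities}
\frac{\partial\ve_\infty}{\partial p}=\frac\nu\kappa\ ,\qquad
\frac{\partial\ve_\infty}{\partial\cJ_2}=\frac{\omega_2}\kappa\ .
\end{equation}

This function is in fact single-valued. Let $\delta>0$; otherwise we exchange the labels
of $\theta_1$ and $\theta_2$. The surface $G=0$ consists of two sheets
$\theta_2=\pm\Psi(\theta_0,\theta_1)$, which touch only at the conical points
$\theta_0\in2\pi\mathbb Z$, $\theta_1=0$. Where $\Psi\neq0$, equation (\ref{Gradient})
shows that the derivative of $\theta_2\mp\Psi$ with respect to $\ve$ equals
$\delta\kappa/\mu_2$, evaluated on the corresponding sheet. By (\ref{Decay}), neither
$\kappa$ nor $\mu_2$ vanishes on the projectivization of the cone $k^2\geq0$, which is
compact and connected. The derivative thus has a fixed sign and is bounded away from zero.
Each sheet therefore contains exactly one value of $\ve$ for given $p$ and $\cJ_2$. Since
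$G>0$ for large $\ve$, the root with $\kappa>0$ is the larger one.

We can compare (\ref{Dispersion}) with three known limits. First, for $q=0$ it reads
\begin{equation}
A\sinh^2\frac{\chi_+\ve-\chi_-\cJ_2}2-C\sinh^2\frac{\chi_+\cJ_2-\chi_-\ve}2
=\delta\sin^2\frac p2\ .
\end{equation}
This has the form of the shortening condition proposed in~\cite{Hoare}. For
$\chi_-=\cJ_2=0$ it gives the relation
$\ve=(2/\chi_+)\operatorname{arcsinh}(\chi_+|\sin\frac p2|)$ of~\cite{ALT}.

Second, let $\chi_\pm=O(s)$ and $q=O(s^2)$ with $s\to0$, so that $b$ stays finite. Then
$\theta_1$ and $\theta_2$ are $O(s)$, $\theta_0\to p$, and
$\theta_2^2-\theta_1^2=\delta(\ve^2-M^2)/(1-b^2)$. We recover the mixed-flux relation
of~\cite{HST},
\begin{equation}
\ve^2=(\cJ_2+bp)^2+4(1-b^2)\sin^2\frac p2\ .
\end{equation}

Third, we keep the parameters arbitrary and take small charges. The quadratic part of $G$
is proportional to the quadratic form dual to $k^2$ under the pairing (\ref{Pairing}).
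Dualizing the second expression in (\ref{Decay}), we get
\begin{equation}
(\ve+\chi_+\chi_-\cJ_2)^2=p^2+2\lambda p\cJ_2+(AC+q^2)\cJ_2^2\ .
\end{equation}
For $J_2=\pm1$ and world-sheet momentum $-Tp$, this reproduces both frequencies in equation
(3.20) of~\cite{BMSS}, with their full dependence on $\chi_\pm$ and $q$.

\subsection{Finite-size corrections}

We now consider periodic solutions close to a magnon. We let $(\mu_0,\mu_1,\mu_2)$ range
over a compact set of magnon data with $k>0$ and $\mu_0\neq0$, and we switch on
\begin{equation}
h=-2k\varrho\cos\Phi\ ,\qquad \mu_3=\varrho\sin\Phi\ ,\qquad 0<\varrho\ll1\ .
\end{equation}
The constants $k$, $u_1$ and $\theta_j^\infty$ refer to the magnon with the same $\mu_0$,
$\mu_1$ and $\mu_2$. We write $\ell=\log(1/\varrho)$. All the estimates below are uniform
on this compact set and in $\Phi$.

The polynomials $y^2$ and $Q$ are coprime, so the implicit function theorem gives a
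factorization $P=(y-y_2)(y-y_3)Q_\varrho$ with $Q_\varrho=Q+O(\varrho)$. The two lowest
coefficients of (\ref{Quartic}) imply
\begin{equation}
\label{Small}
y_2y_3\,Q_\varrho(0)=-A^2\mu_3^2\ ,\qquad
y_{3,2}=\frac{A\varrho}k(\cos\Phi\pm1)+O(\varrho^2)\ .
\end{equation}
The periods are $L=\int_{y_3}^{y_4}\dd y/\sqrt P$ and
$\theta_j=\mu_j\int_{y_3}^{y_4}R_j\,\dd y/\sqrt P$. We split these integrals at a small
fixed $y_c>0$. The part above $y_c$ is smooth in $h$ and $\mu_3$, because $y_4$ is a simple
root. Below $y_c$ we use
\begin{equation}
\label{Estimate}
\int_{y_3}^{y_c}\bigg|\frac y{\sqrt{(y-y_2)(y-y_3)}}-1\bigg|\,\dd y=O(\varrho\ell)\ .
\end{equation}
This holds because the region $y=O(\varrho)$ contributes $O(\varrho)$, and the integrand is
$O(\varrho/y)$ elsewhere. Since $R_0$, $R_1$ and $R_2$ vanish at $y=0$, it follows that
\begin{equation}
\label{First}
\theta_j=\theta_j^\infty+O(\varrho\ell)\ ,\qquad j=0,1,2\ .
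\end{equation}

In $L$ we subtract from $Q_\varrho^{-1/2}$ its value at $y=0$ and apply (\ref{Estimate}) to
the difference. This gives
\begin{equation}
L=\frac1k\log\frac{4y_c}{y_3-y_2}
+\lim_{y\to0}\Big[2\sigma(y)-\frac1k\log\frac{y_c}y\Big]+O(\varrho\ell)\ ,
\end{equation}
where $\sigma(y)>0$ is the inverse of (\ref{Profile}), so that
$2k\sigma(y)=\log(2/u_1y)+o(1)$. In $\theta_3$ we may replace $Q_\varrho$ by $Q_\varrho(0)$
and extend the integral to infinity, at a cost $O(\varrho\ell)$. We substitute
$2y=(y_3-y_2)(\cosh s+\cos\Phi')$, where $\cos\Phi'=(y_3+y_2)/(y_3-y_2)$ and $\Phi'$ has the
sign of $\mu_3$. By (\ref{Elementary}) and (\ref{Small}), the result is exactly $\Phi'$, and
$\Phi'=\Phi+O(\varrho)$. Therefore
\begin{equation}
\label{Second}
kL=\log\frac{4k}{Au_1\varrho}+O(\varrho\ell)\ ,\qquad
\theta_3=\Phi+O(\varrho\ell)\pmod{2\pi}\ .
\end{equation}

The error in (\ref{First}) is larger than the effect we are after. However, only the
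combination $\langle\mu,\theta\rangle$ is needed more accurately, and we can extract it from
the radial action
\begin{equation}
\label{Action}
I=\int_{y_3}^{y_4}\frac{\sqrt P}D\,\dd y=\int_0^L(2H-V)\,\dd\sigma
=hL-\mu_3\theta_3-\langle\mu,\theta\rangle\ .
\end{equation}
The first expression shows that $\partial I/\partial h=L/2$ and
$\partial I/\partial\mu_3=-\theta_3$. By dominated convergence, $I$ tends to
$-\langle\mu,\theta^\infty\rangle$ as $\varrho\to0$. We integrate $\dd I$ along the ray
$(sh,s\mu_3)$, with $0<s\le1$. According to (\ref{Second}), the two periods along the ray are
$L-k^{-1}\log s$ and $\theta_3$, up to $O(\varrho\ell)$. Hence
\begin{equation}
I+\langle\mu,\theta^\infty\rangle=\frac{hL}2+\frac h{2k}-\mu_3\theta_3+O(\varrho^2\ell)\ ,
\end{equation}
and comparison with (\ref{Action}) yields
\begin{equation}
\label{Third}
-\langle\mu,\theta-\theta^\infty\rangle=\frac h{2k}-\frac{hL}2+O(\varrho^2\ell)\ .
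\end{equation}

We turn to the terms of (\ref{Charges}) that are proportional to $L$ and $\Delta\tau$. By
(\ref{Virasoro}) and (\ref{Constant}), $\kappa-\omega_1$ and $\nu-v_1$ are $O(\varrho)$. By
(\ref{Couplings}), $\kappa$, $\nu$ and $\omega_2$ then differ by $O(\varrho)$ from their
values on the reference magnon. Using $\omega\cdot v=\kappa\nu$ and
$h=\kappa^2+\nu^2-V_*$, we obtain
\begin{equation}
\label{Fourth}
\begin{split}
&\kappa(\ve-\hat\ve)-\nu(p-\hat p)-\omega_2(\cJ_2-\hat\cJ)\\
&\quad=(\kappa-\omega_1)(\nu-v_1)\Delta\tau
+\big[\kappa(\kappa-\omega_1)+\nu(\nu-v_1)-v_2(\lambda\kappa-\chi_+\chi_-\nu)\big]L\\
&\quad=\frac{hL}2+O(\varrho^2\ell)\ .
\end{split}
\end{equation}

The charges $\ve$, $p$ and $\cJ_2$ differ from those of the reference magnon by
$O(\varrho\ell)$. We expand $\ve_\infty$ around that magnon by means of (\ref{Velocities}),
and we apply (\ref{Pairing}) to $\theta-\theta^\infty$. The linear term of
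$\kappa(\ve-\ve_\infty)$ is then the sum of (\ref{Third}) and (\ref{Fourth}). The terms
proportional to $L$ cancel, and
\begin{equation}
\kappa\big[\ve-\ve_\infty(p,\cJ_2)\big]=\frac h{2k}+O(\varrho^2\ell^2)
=-\varrho\cos\Phi+O(\varrho^2\ell^2)\ .
\end{equation}

It remains to express $\varrho$ and $\Phi$ through the charges, using (\ref{Second}) and the
first and last lines of (\ref{Charges}). We rescale the world-sheet so that $\kappa=1$. From
now on $\nu$, $\omega_2$, $k$ and $\theta_j$ denote the functions of $p$ and $\cJ_2$ given by
(\ref{Velocities}), (\ref{Decay}) and (\ref{Arguments}) at $\ve=\ve_\infty$. This replacement
changes them by $O(\varrho\ell)$, and so it changes $kL$ and $\Phi$ by $O(\varrho\ell^2)$. Since
$1/u_1=\cosh\theta_1-\cos\theta_0$, we conclude that
\begin{equation}
\label{Finite}
\boxed{\ \frac{E-J_1}T=\ve_\infty
-\frac{4k\,(\cosh\theta_1-\cos\theta_0)}{1+\chi_-^2}\,e^{-k\Lambda}\cos\Phi
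+O\big(\Lambda^2e^{-2k\Lambda}\big)\ }
\end{equation}
where
\begin{equation}
\label{Phase}
\Lambda=\frac{\cJ_1+\ve_\infty}{1-\nu^2}\ ,\qquad
\Phi=\Delta\varphi_2+(\nu\omega_2+\chi_+\chi_-\nu-\lambda)\Lambda
-\frac q\delta(\chi_-\theta_1-\chi_+\theta_2)\ .
\end{equation}

Such a solution exists for any $(p,\cJ_2)$ with $0<|\theta_0|<\pi$, any $\Delta\varphi_2$
modulo $2\pi$, and all sufficiently large $\cJ_1$. Indeed, the leading-order map from the
magnon data, $\varrho$ and $\Phi$ to $(p,\cJ_2,\cJ_1,\Delta\varphi_2)$ is explicitly
invertible. The exact map is continuous and differs from it by $O(\varrho\ell)$, so Brouwer's
fixed-point theorem provides a preimage.

There are two direct checks of (\ref{Finite}). For $q=\chi_-=\cJ_2=\Delta\varphi_2=0$, let
$s=|\sin\frac p2|$ and $W=(1+\chi_+^2s^2)^{1/2}$. Then $1-\nu^2=Cs^2/W^2$, $k=Cs/W$ and
$\Phi=0$, and the correction is
\begin{equation}
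-\frac{8(1+\chi_+^2)s^3}W\exp\Big[-\frac Ws(\cJ_1+\ve_\infty)\Big]\ .
\end{equation}
This agrees with equations (4.9) and (4.10) of~\cite{AB3}. In the undeformed dyonic case we
have $k=2s^2/\ve_\infty$ and $1-\nu^2=(\cJ_2^2+4s^4)/\ve_\infty^2$, and the correction is
\begin{equation}
-\frac{16s^4}{\ve_\infty}\cos\Phi\,
\exp\Big[-\frac{2s^2\ve_\infty(\cJ_1+\ve_\infty)}{\cJ_2^2+4s^4}\Big]\ .
\end{equation}
Its amplitude and exponent are those of equation (4.6) of~\cite{AB1}.

\section{Conclusions}
\label{Five}

We have extended the deformed Neumann-Rosochatius system of~\cite{HR} to include the
Wess-Zumino term, traveling profiles and rotation in the anti-de Sitter factor. The
decomposition (\ref{Potential}) reduces the angles and the charges to four quadratures, and it
turns the roots of the quartic into free parameters subject to sign conditions. On the giant
magnon, three of these quadratures obey one algebraic relation, which is the dispersion relation
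(\ref{Dispersion}). The behavior of the radial action near the magnon gives the finite-size
correction (\ref{Finite}). Since $p$ and $\Delta\varphi_2$ were left free, the results also cover
the twisted boundary conditions produced by a TsT transformation~\cite{Frolov}, which supplies
the fourth parameter of the model of~\cite{Lukyanov,DHKM}.

Our results concern the classical bosonic string, and (\ref{Finite}) has been derived for real
parameters only. We have not treated the loci $\delta=0$, $b^2=1$ and $AC=0$ separately. A natural
next step is to find a deformed symmetry algebra whose shortening condition reduces to
(\ref{Dispersion}) at large tension. The form of (\ref{Arguments}) suggests that the energy should
then enter the braiding factor of the coproduct. An exact S-matrix built on that algebra could be
tested against (\ref{Finite}) through L\"uscher's formulae, as was done in~\cite{HS} for the
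undeformed string.

\end{document}
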